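# Sharp onset of ensemble equivalence in the one-dimensional classical-field Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a Bose gas on a ring indicate that repulsive interactions erase the differences between the canonical, grand canonical and intermediate ensembles. They also indicate that the canonical "cliff" in the distribution of excited atoms survives in all of them. We prove this for the classical-field model and determine when it happens. At density $n$, length $L$ and temperature $T$, the distributions of condensed and excited atoms both become independent of the ensemble if and only if the coupling satisfies $g\gg\max\{T^3L/n^4,\,1/(TL^3)\}$. In the quasicondensate we find the leading term of both total variation distances, uniformly up to infinite ring length and across the continuum of ensembles. The condensate distributions approach each other as $1/g$, but those of excited atoms only as $1/\sqrt g$. The slower rate is due to the cliff, which is rounded into an error function.

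## I. Introduction

The number of atoms in an ultracold cloud varies between runs, so an experiment realizes neither the canonical ensemble (CE) nor the grand canonical ensemble (GCE). For an ideal gas the choice of ensemble strongly affects condensate statistics [2,3]. Repulsion suppresses number fluctuations and is expected to remove this sensitivity. To use this expectation in a mesoscopic system, one needs to know how much repulsion is enough and how large the remaining error is.

Pietraszewicz, Witkowska and Deuar [1] studied the question with a family of classical-field (c-field) ensembles joining the CE to the GCE. They simulated 500 atoms on a ring at two temperatures. At large coupling, the distributions of the condensate number $N_0$ and the excited number $N_{\rm ex}$ became nearly independent of the ensemble. The cliff at which the canonical $P(N_{\rm ex})$ drops to zero also reappeared in the GCE.

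Related analytical work gives the atom number distribution in an interval [4], mean mode occupations on a finite ring [5], and interference and zero-momentum statistics in phase-only theories [6]. Rigorous condensate distributions are known for the three-dimensional mean-field gas in the GCE [7]. To our knowledge, no proof, threshold or rate has been given for the phenomenon of Ref. [1].

Here we supply all three. The threshold is necessary and sufficient, and holds for arbitrary values of the parameters. The rates come with their prefactors and remain valid for arbitrarily long rings. They show that the survival of the cliff is a finite-size effect.

We use the transfer-operator description of the c-field [8] and the dilation analyticity of the anharmonic oscillator [9]. Decay estimates come from a resolvent method developed for shear flows [10]. The form of the correction to $P(N_0)$ is the one familiar from Lebowitz, Percus and Verlet [11]. The main task is to control such expansions at the level of probability densities, uniformly in coupling and length.

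Section II defines the model and states the results. We analyze the canonical and transitional distributions in Sec. III, obtain the rates and the cliff in Sec. IV, and prove the threshold in Sec. V. The operator estimates are derived in the appendices.

## II. The ensembles and their distance

### A. The model

We set $\hbar$, $k_B$ and the atomic mass to one. The field and its energy are

$$\psi(z)=L^{-1/2}\sum_j\alpha_je^{2\pi ijz/L},\qquad E=\sum_j\varepsilon_j|\alpha_j|^2+\frac g2\int_0^L|\psi|^4dz,$$

with $\varepsilon_j=2\pi^2j^2/L^2$ and $g\ge0$. Let $N_0=|\alpha_0|^2$, $N_{\rm ex}=\sum_{j\ne0}|\alpha_j|^2$ and $N=N_0+N_{\rm ex}$. The ensembles of Ref. [1] are

$$P_\sigma(\psi)\propto\exp\left[-\frac{E-\mu N}{T}-\frac{(N-\bar N)^2}{2\sigma^2}\right].\tag{1}$$

The GCE is $\sigma=\infty$, and the CE is the limit $\sigma\to0$. As in Ref. [1], $\mu$ is fixed by requiring $\langle N\rangle=\bar N$ in the GCE. We put $n=\bar N/L$.

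No cutoff is needed in one dimension. Take as reference law independent complex Gaussians $\alpha_j$, $j\neq0$, with $\langle|\alpha_j|^2\rangle=T/\varepsilon_j$. The CE with $N$ atoms gives $\alpha_0$ the modulus $\sqrt{N-N_{\rm ex}}$ and a uniform phase, and applies the weight

$$\mathbf 1(N_{\rm ex}\le N)\exp\left[-\frac g{2T}\int(|\psi|^2-N/L)^2dz\right].\tag{2}$$

Let $Z_c(N)$ be the reference mean of (2). Then (1) is the mixture of canonical ensembles in which $N$ has density proportional to

$$Z_c(N)\exp\left[\frac{\mu N-gN^2/2L}{T}-\frac{(N-\bar N)^2}{2\sigma^2}\right].$$

By dominated convergence, the canonical law of $N_{\rm ex}$ is continuous in $N$ in total variation. The projected model of Ref. [1] recovers (2) as its cutoff is raised. This limit must precede $g\to\infty$, because a trigonometric polynomial of constant modulus is a single plane wave.

We measure the distance from the CE at $\bar N$ by

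$$d_0=\tfrac12\int|P_\sigma(N_0)-P_{CE}(N_0)|\,dN_0,$$

and define $d_{\rm ex}$ in the same way from $N_{\rm ex}$.

### B. Scaled field

Write $\psi(z)=\sqrt n\,u(t)$ with $t=Tz/n$, and regard $u$ as a point of the plane. The model depends on two parameters $\tau$ and $\omega$:

$$\tau=\frac{TL}{n},\qquad \omega=\frac{2\sqrt{gn^3}}{T},\qquad \lambda\equiv\frac{\omega^2\tau}{4}=\frac{g\bar N^2}{TL}.\tag{3}$$

Here $\tau$ compares the ring with the phase coherence length, and $\omega\gg1$ is the quasicondensate regime. The observables are

$$x=\frac N{\bar N}-1,\qquad A=\tau^{-1/2}\int_0^\tau u\,dt,\qquad Y=|A|^2=\frac{TN_0}{n^2}.$$

For $g>0$ put $m=\mu/gn$. The GCE is a planar Brownian loop of duration $\tau$ with weight $\exp[-\frac{\omega^2}8\int(|u|^2-m)^2dt]$. Its generating function is

$$Z(m,p)={\rm Tr}\,e^{-\tau(H_m-ip\cdot u)},\qquad H_m=-\tfrac12\nabla^2+\tfrac{\omega^2}8(|u|^2-m)^2.\tag{4}$$

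It is entire in $m$ and $p$. For real $m$, the ratio $F(m,k)=Z(m,k/\sqrt\tau)/Z(m,0)$ equals $\langle e^{ik\cdot A}\rangle$.

Write $u=re^{i\theta}$. Both the weight and $N$ depend only on $r$. By the skew-product representation of Brownian motion [12], the phase at given $r$ is

$$\theta(t)=\theta(0)+\beta(S(t))+2\pi\nu\frac{S(t)}{S(\tau)},\qquad S(t)=\int_0^t\frac{dt'}{r(t')^2}.\tag{5}$$

Here $\theta(0)$ is uniform and $\beta$ is a Brownian bridge of duration $S(\tau)$. The independent winding number $\nu$ has weights $e^{-2\pi^2\nu^2/S(\tau)}$.

### C. The phase-only gas

Freezing $r=\sqrt m$ in (5) gives a model without $g$. With $\ell=-i\partial_\theta$ and $e_\theta=(\cos\theta,\sin\theta)$, its characteristic function is

$$F_\tau(m,k)=\frac{{\rm Tr}\exp[-\tau\ell^2/2m+i\sqrt{m\tau}\,k\cdot e_\theta]}{{\rm Tr}\exp[-\tau\ell^2/2m]}.\tag{6}$$

At $m=1+x$ the density of $Y$ is

$$f_\tau(x,Y)=\tfrac12\int_0^\infty kJ_0(k\sqrt Y)F_\tau(1+x,k)\,dk,$$

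and we extend it by zero to $Y<0$. Let $G$ be a standard normal variable with distribution function $\Phi$. Define

$$h(\tau)=f_\tau(0,0^+),\qquad B(\tau)=\tfrac14\|\partial_x^2f_\tau(0,\cdot)\|_1,$$

$$\mathcal D_\tau(\rho)=\tfrac12\|\langle f_\tau(0,\cdot+\rho G)\rangle-f_\tau(0,\cdot)\|_1 .$$

Appendix C shows that $h$ and $B$ lie between positive constants on every half-line $\tau\ge\tau_0>0$.

### D. Results

**Theorem 1 (threshold).** *Let*

$$g_*=\max\left\{\frac{T^3L}{n^4},\ \frac1{TL^3}\right\}.\tag{7}$$

*Along any sequence of parameters $(\bar N,L,T,g)$, one has $\sup_\sigma\max(d_0,d_{\rm ex})\to0$ if and only if $g/g_*\to\infty$. If $g/g_*$ stays bounded, then $\liminf\max(d_0,d_{\rm ex})>0$ in the GCE.*

In scaled form, $g/g_*=\omega^2/[4\max(\tau,\tau^{-3})]$. To state the rates, put

$$s=(\lambda+\bar N^2/\sigma^2)^{-1/2},\qquad \delta N=\bar Ns,\qquad \rho=\tau s.$$

**Theorem 2 (rates and cliff).** *Fix $\tau_0>0$. As $\omega\to\infty$, the following hold uniformly in $\tau\ge\tau_0$ and $0<\sigma\le\infty$.*

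*(a) $(N-\bar N)/\delta N$ converges to $G$ in total variation.*

*(b) $d_0=B(\tau)\,s^2\,[1+o(1)]$.*

*(c) $d_{\rm ex}=\mathcal D_\tau(\rho)\,[1+o(1)]$. The function $\mathcal D_\tau(\rho)$ lies between constant multiples of $\min(1,\rho)$. It equals $h(\tau)\rho/\sqrt{2\pi}+O(\rho^2)$ for small $\rho$, and tends to one as $\rho\to\infty$.*

*(d) If also $\rho\to0$, then in $L^1$ on bounded intervals of $y$,*

$$\frac{P_\sigma(N_{\rm ex}=\bar N+y\,\delta N)}{h(\tau)\,T/n^2}\longrightarrow\Phi(-y).$$

Part (a) confirms the width estimated in Ref. [1], with $g^{(2)}(0)=1$. For the GCE with $g\gg g_*$, parts (b) and (c) read

$$d_0\simeq B(\tau)\frac{TL}{g\bar N^2},\qquad d_{\rm ex}\simeq h(\tau)\sqrt{\frac{T^3L}{2\pi gn^4}}.\tag{8}$$

## III. Canonical and transitional distributions

### A. Procedure

In Secs. III and IV, $\tau\ge\tau_0$ and $\omega$ is large. Constants $c,C>0$ depend only on $\tau_0$ and on the orders of any derivatives or weights. The constants $\delta,a>0$ may be decreased finitely many times. Let $\xi=\sqrt\lambda\,x$. Appendices A and B prove the following.

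**Lemma 1.** *For $|m-1|\le\delta$:*

*(i) $\ln Z(m,0)$ is analytic and $O(\omega\tau)$. Also $|F(m,k)|\le Ce^{C|k|^2}$ for all complex $k$.*

*(ii) For real $m$, $|F-F_\tau|\le C\omega^{-1/4}e^{C|k|^2}$.*

*(iii) For real $m,b,k$, in the GCE at $m$,*

$$|\langle e^{ib\xi+ik\cdot A}\rangle|\le Ce^{-c(|b|+|k|/\omega)^a},\qquad |F(m,k)|\le Ce^{-c|k|^a}.$$

Letting $\omega\to\infty$ at fixed $\tau$ shows that $F_\tau$ obeys the same bounds as $F$.

We will repeatedly use the two-constants theorem. Suppose a function is analytic and bounded by $M$ in a complex ball of radius $R$ about a real point. Suppose it is bounded by $\epsilon\le M$ at the real points of the ball. Then, at an imaginary displacement of size $y$ from the center, it is bounded by $\epsilon^{1-\vartheta}M^\vartheta$ with $\vartheta=\frac4\pi\arctan(y/R)$.

Apply this to $F$, with $M=Ce^{C|k|^2}$ and $y\le c/(1+|k|^2)$, so that $M^\vartheta\le C$. Cauchy's estimates then give, for every derivative $\partial$ in $(m,k)$,

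$$|\partial F(m,k)|\le Ce^{-c|k|^a}\quad\text{for real }k,\ \ |{\rm Re}\,m-1|\le\tfrac\delta2,\ \ |{\rm Im}\,m|\le\frac c{1+|k|^2}.\tag{9}$$

By (ii) and (iii), $|F-F_\tau|\le o(1)e^{-c|k|^a}$ at real points. Hence $F-F_\tau$ satisfies (9) with $C$ replaced by $o(1)$.

An estimate is said to hold *in $\mathcal S$* if it holds in every Schwartz seminorm.

### B. Total atom number

Since $\langle1+x\rangle=m+\lambda^{-1}\partial_m\ln Z(m,0)$, the matched chemical potential is $m_0=1+O(1/\omega)$. Let $\chi(b,k)=\langle e^{ib\xi+ik\cdot A}\rangle$ in this GCE, and let $\chi(b)=\chi(b,0)$. Expanding the square in (4) gives

$$\chi(b,k)=\chi(b)\,F(m_0+ib/\sqrt\lambda,k),\tag{10}$$

$$\chi(b)=e^{-b^2/2+ib\sqrt\lambda(m_0-1)}\,\frac{Z(m_0+ib/\sqrt\lambda,0)}{Z(m_0,0)}.$$

The linear term of $\ln\chi(b)$ vanishes because $\langle x\rangle=0$. By (i), for complex $|b|\le\delta\sqrt\lambda/2$,

$$\chi(b)=\exp\left[-\frac{\kappa b^2}2+O\!\left(\frac{|b|^3}{\omega\sqrt\lambda}\right)\right],\qquad\kappa=1+O(1/\omega).\tag{11}$$

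For larger $|b|$ we use (iii), extended to $|{\rm Im}\,b|\le1/2$ by the two-constants theorem. Since $\omega\sqrt\lambda\le C\lambda$, these tails are negligible. The density $w$ of $\xi$ therefore satisfies

$$w(\xi)=(2\pi\kappa)^{-1/2}e^{-\xi^2/2\kappa}+O\big(1/(\omega\sqrt\lambda)\big)\quad\text{in }\mathcal S.\tag{12}$$

The ensemble (1) multiplies $w$ by $e^{-\xi^2/2\varsigma^2}$, where $\varsigma=\sqrt\lambda\,\sigma/\bar N$. The Gaussian term then has variance $\lambda s^2[1+o(1)]$ and mass at least $c\min(1,\varsigma)$.

The remainder in (12) contributes at most $C\min(1,\varsigma)^{j+1}/(\omega\sqrt\lambda)$ to the unnormalized $j$th absolute moment. In the signed first moment its value at $\xi=0$ drops out by parity, which gains another factor $\min(1,\varsigma)$. This proves Theorem 2(a), together with

$$\langle x\rangle=o(s^2),\qquad\langle x^2\rangle=s^2[1+o(1)],\qquad\langle x^4\rangle=O(s^4).\tag{13}$$

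### C. The canonical distribution

Let $f(x,Y)$ be the density of $Y$ in the CE with $\bar N(1+x)$ atoms.

**Lemma 2.** *For $j=0,1,2$, one has $\partial_x^j(f-f_\tau)\to0$ in $\mathcal S$ on $Y\ge0$, uniformly in $|x|\le1/2$ and $\tau\ge\tau_0$. Each $\partial_x^jf_\tau$, $j\ge0$, is uniformly bounded in $\mathcal S$.*

*Proof.* We first show that, for real $b,k$ and every $k$-derivative $\partial$,

$$|\partial\chi(b,k)|\le Ce^{-c(|b|+|k|)^a}.\tag{14}$$

Begin without derivatives. If $|b|\ge\delta\sqrt\lambda/4\ge c\omega$, then $(|b|+|k|/\omega)^2\ge c(|b|+|k|)$, and (iii) suffices.

For smaller $|b|$, consider $b'\mapsto\chi(b',k)$ on $|b'|\le2|b|$. It is bounded by $\chi(i\,{\rm Im}\,b')\le e^{4b^2}$. On the imaginary axis it is bounded by $Ce^{4b^2-c|k|^a}$, by (10) and (iii). The two-constants theorem gives $|\chi(b,k)|\le Ce^{4b^2-c|k|^a}$. We use this when $8b^2\le c|k|^a$, and (iii) otherwise.

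Derivatives follow from the two-constants theorem and Cauchy's estimates, since $|\chi(b,k)|\le F(m_0,i\,{\rm Im}\,k)\le C$ for $|{\rm Im}\,k|\le1$. This proves (14).

Put $F^{(j)}=\partial_m^jF(m_0,k)$. For $|b|,|k|\le\lambda^{1/8}$, Eq. (9) justifies a Taylor expansion of (10):

$$\chi(b,k)=\chi(b)\left[F^{(0)}+\frac{ib}{\sqrt\lambda}F^{(1)}-\frac{b^2}{2\lambda}F^{(2)}\right]+O(\lambda^{-3/2}).$$

The error and its $k$-derivatives decay faster than any power of $b$ and $k$. The same formula holds outside this region, where each term is separately that small by (9) and (14).

Invert the Fourier transform in $b$ and divide by $w(\xi)$. The canonical characteristic function of $A$ is

$$F^{(0)}-\frac{w'}{\sqrt\lambda\,w}F^{(1)}+\frac{w''}{2\lambda w}F^{(2)}+O(\lambda^{-3/2}).\tag{15}$$

Near $\xi=0$, the error bound holds in $\mathcal S$ in $k$ and survives differentiation in $\xi$. By (12), at $\xi=0$,

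$$(w'/w)'\to-1,\qquad \sqrt\lambda\,(w'/w)''=O(1/\omega),\qquad (w''/w)''\to2.$$

Since $\partial_x=\sqrt\lambda\,\partial_\xi$, the $j$th $x$-derivative of (15) at zero is $F^{(j)}+o(1)$ for $j\le2$. By the statement following (9), this equals $\partial_m^jF_\tau(1,k)+o(1)$ in $\mathcal S$.

Fourier inversion in $k$, and passage from a radial function of $A$ to a function of $|A|^2$, are continuous in $\mathcal S$. This proves the lemma at $x=0$.

Finally, replacing $\bar N$ by $\bar N(1+x)$ changes $(\tau,\omega,Y)$ into $(\tau/(1+x),\ \omega(1+x)^{3/2},\ Y/(1+x)^2)$. The phase-only gas scales in the same way. The statement at $x=0$, applied with $2\tau_0/3$ in place of $\tau_0$, therefore gives it for $|x|\le1/2$. ∎

## IV. Approach to equivalence

### A. Condensate atoms

In the ensemble (1), $Y$ has density $\langle f(x,Y)\rangle$. By (13), the event $|x|>1/2$ has probability $O(s^4)$. Taylor's formula and Lemma 2 give

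$$\langle f(x,\cdot)\rangle-f(0,\cdot)=\tfrac12s^2\,\partial_x^2f_\tau(0,\cdot)+o(s^2)\quad\text{in }L^1.$$

This proves Theorem 2(b).

### B. Excited atoms and the cliff

The variable $\tau(\bar N-N_{\rm ex})/\bar N$ equals $Y-\tau x$. Its density is $\langle f(x,\cdot+\tau x)\rangle$, compared with $f(0,\cdot)$ in the CE.

A function $\phi$ of bounded variation obeys

$$\|\phi(\cdot+y)-\phi\|_1\le\min\{2\|\phi\|_1,\ |y|\,{\rm Var}\,\phi\},\tag{16}$$

where the variation includes any jump at zero. Expand $f(x,\cdot)=f(0,\cdot)+x\,\partial_xf(0,\cdot)+O(x^2)$ in $L^1$. By (13) and (16), the last two terms contribute

$$O\big(s\min(1,\rho)+s^2\big)=o(\min(1,\rho))$$

to the shifted average.

In the first term, Lemma 2 and (16) allow $f(0,\cdot)$ to be replaced by $f_\tau(0,\cdot)$ with the same accuracy. Thus

$$d_{\rm ex}=\tfrac12\|\langle f_\tau(0,\cdot+\tau x)\rangle-f_\tau(0,\cdot)\|_1+o(\min(1,\rho)).\tag{17}$$

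Part (a), the second moment in (13), and (16) now allow $\tau x$ to be replaced by $\rho G$.

It remains to describe $\mathcal D_\tau$. Its upper bound is (16). The mass moved onto the negative axis gives

$$\mathcal D_\tau(\rho)\ge\Pr(Y<\rho G)\ge c\min(1,\rho),$$

because $h(\tau)\ge c$ and $\partial_Yf_\tau$ is bounded. Uniform tightness of $Y$ gives $\mathcal D_\tau\to1$ as $\rho\to\infty$.

For small $\rho$, split $f_\tau(0,Y)$ into $h(\tau)\mathbf 1(Y>0)$ and a continuous function whose derivative has bounded variation. Gaussian smoothing changes the step by $h(\tau)\rho\sqrt{2/\pi}$ in $L^1$, and changes the rest by $O(\rho^2)$. This proves (c).

At $N_{\rm ex}=\bar N+y\,\delta N$, the density of $N_{\rm ex}$ is

$$\frac T{n^2}\big\langle f\big(x,\rho(x/s-y)\big)\big\rangle.$$

When $\rho\to0$, Lemma 2 lets us replace $f$ by $h(\tau)\mathbf 1(x/s>y)$. The event $|x|>1/2$ contributes only $O(s^4/\rho)$ to the average in $L^1(dy)$. Part (a) then gives (d), which completes the proof of Theorem 2. ∎

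Part (b) and Eq. (17) used only (13) and $s\to0$. They therefore also apply to non-Gaussian number distributions with these moments.

### C. Long rings

As $\tau\to\infty$, Appendix C gives $f_\tau(x,Y)\to e^{-Y/4(1+x)^2}/[4(1+x)^2]$. In the variable $y=Y/4$, the second $x$-derivative at zero is $(4y^2-14y+6)e^{-y}$. It changes sign at $y=1/2$ and $y=3$. Hence

$$h(\infty)=\tfrac14,\qquad B(\infty)=e^{-1/2}+9e^{-3}\approx1.05.$$

With $t=\rho/4$, the smoothed density is $e^{t^2/2-y}\Phi(y/t-t)$. It crosses $e^{-y}$ once on $y>0$. Integrating up to the crossing gives

$$\mathcal D_\infty(\rho)=\tfrac12-e^{t^2/2}\Phi(-t)+\Phi\!\left(-t-\Phi^{-1}(e^{-t^2/2})\right).\tag{18}$$

In the GCE, $\rho^2=T^3L/(gn^4)$. Lengthening the ring at fixed density, temperature and large coupling therefore improves the agreement for $N_0$ as $1/L$. It destroys the agreement for $N_{\rm ex}$, and the cliff with it, once $L\gg gn^4/T^3$.

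## V. The threshold for equivalence

It suffices to prove Theorem 1 along subsequences with either $\tau\ge\tau_0>0$ or $\tau\to0$. In the first case $g/g_*\to\infty$ implies $\omega\to\infty$ and $\rho\le2\sqrt\tau/\omega\to0$. Theorem 2 then gives sufficiency.

### A. Low temperature case

Let $\tau\to0$ and $\omega^2\tau^3\to\infty$. Then $\tau\sqrt\lambda\to\infty$, and eventually $\omega\tau\ge\tau^{-1/2}$.

We first control the total number. Let $E_0(m)$ be the ground-state energy of $H_m$, continued in $m$ as in Appendix A. By (A4) and (A6), $\sqrt\tau\,e^{\tau E_0(m)}Z(m,0)$ is bounded on $|m-1|\le\delta$. By (A1), it is bounded below for real $m$. Its logarithm is therefore analytic and bounded on a smaller disc, and (11) still holds.

For real $|b|\ge\delta\sqrt\lambda/2$, Eqs. (B1), (B4) and (B5) give

$$|\chi(b)|\le Ce^{-\omega\tau/4-c\tau|b|^a}.$$

The integral of this bound tends to zero. Hence $w$ converges uniformly to the normal density, and $x/\tau\to0$ in probability in the GCE. The filter in (1) decreases with $|x|$, so this convergence is uniform in $\sigma$.

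Next we control the amplitude in the CE. In the loop measure of (4), $x$ has density $(2\tau)^{-1}Z_c(N)e^{-\lambda(1+x-m_0)^2/2}$. Evaluating it at $x=0$ gives

$$Z_c(\bar N)\ge2\tau\sqrt\lambda\,w(0)\,Z(m_0,0)\ge e^{-\omega\tau},$$

because $E_0(m_0)\simeq\omega/2$. It follows from (2) that

$$\int_0^\tau(r^2-1)^2dt\le16\tau/\omega\tag{19}$$

except with canonical probability at most $e^{-\omega\tau}$.

Fix $\epsilon>0$. Under the reference law, $u$ has the increments of a Brownian bridge. The canonical probability that $u$ moves by more than $\epsilon/2$ within some interval of length $1/\omega$ is thus at most $e^{\omega\tau}C\omega\tau e^{-c\epsilon^2\omega}\to0$. Off this event, a point with $|r-1|>\epsilon$ would contribute at least $\epsilon^2/4\omega$ to (19), which is impossible for small $\tau$. Therefore, in probability,

$$\sup|r-1|\to0,\qquad \tau^{-1}\!\int(r-1)^2dt\le16/\omega=o(\tau).$$

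Now condition on $r$ and use (5). This is legitimate for almost every $N$, which suffices by continuity in $N$. With probability tending to one, $\nu=0$. We have the identity

$$\frac{N_{\rm ex}}{TL^2}=\frac{{\rm Var}_t\,r}{\tau}+\frac1{\tau^3}\iint r(t)r(t')\big[1-\cos(\theta(t)-\theta(t'))\big]dt\,dt',$$

where ${\rm Var}_t$ is the variance over the ring. Rescale the bridge in (5) to a standard bridge $\beta_1$ on $[0,1]$. The right side converges to

$$\mathcal V=\tfrac12\iint[\beta_1(y)-\beta_1(y')]^2dy\,dy'=\sum_{j\ge1}\frac{e_j}{2\pi^2j^2},\tag{20}$$

where the $e_j$ are independent unit exponentials.

The convergence holds in total variation. To see this, fix all but one Gaussian Fourier coordinate of $\beta_1$. In the remaining coordinate, the convergence is in $C^1$ on compact sets, to a nondegenerate quadratic. A change of variables away from its single critical point gives $L^1$ convergence of the conditional densities. We then average over the fixed variables.

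By scaling, the same conclusion holds uniformly for canonical ensembles with $|x|\le1/2$. Thus $d_{\rm ex}\to0$ uniformly in $\sigma$. Also,

$$\frac{\bar N-N_0}{TL^2}=\frac{N_{\rm ex}}{TL^2}-\frac x\tau .$$

Continuity of translations in $L^1$ gives $d_0\to0$ uniformly in $\sigma$. This completes the proof of sufficiency.

### B. Failure below the threshold

We need three bounds in the GCE, valid for all $g\ge0$:

$$\langle N_{\rm ex}\rangle\le\frac{TL^2}6,\qquad-\mu\le2\max\left\{\frac T{\bar N},\frac{T^2}{n^2}\right\},\qquad\langle N_0\rangle\le\frac{16n^2}T.\tag{21}$$

They follow from standard lattice inequalities, which pass to the one-dimensional continuum limit.

The first is the sum of the infrared bounds $\langle|\alpha_j|^2\rangle\le T/\varepsilon_j$ [13]. For the second, assume $\mu<0$. The Brascamp–Lieb inequality [14] gives $\langle|\alpha_j|^2\rangle\le T/(\varepsilon_j-\mu)$. Summing yields $\bar N\le T/|\mu|+TL/\sqrt{2|\mu|}$, which implies the claim.

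For the third, let $d$ be the distance around the ring measured by the clock $S$. Equation (5) bounds the conditional phase correlation by $e^{-d/4}$. Since $dt=r^2dS$,

$$\langle Y\,|\,r\rangle\le\frac1\tau\iint r^3r'^3e^{-d/4}\,dS\,dS'\le\frac8\tau\int r^4dt.$$

The Gaussian inequality for two-component quartic fields [15] gives $\langle r^4\rangle\le2\langle r^2\rangle^2=2$. Hence $\langle Y\rangle\le16$.

Now shift one amplitude, $\alpha_j\to\alpha_j+\sqrt\Delta$. By phase invariance, the mean increase of $(E-\mu N)/T$ is

$$I=\frac\Delta T\left(\varepsilon_j-\mu+2gn+\frac{g\Delta}{2L}\right).\tag{22}$$

This is the relative entropy between the GCE and its translate. Relative entropy decreases when only one event is observed. Consequently, the translate of an event of probability $P$ has probability at least $e^{-(I+\ln2)/P}$.

Suppose that $g/g_*$ is bounded and yet $d_0,d_{\rm ex}\to0$ in the GCE. After passing to a subsequence, there are three cases.

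1. *$\tau\ge\tau_0$ and $\omega\to\infty$.* Here $\rho=2\sqrt\tau/\omega$ is bounded below, which contradicts Theorem 2(c).

2. *$\tau\ge\tau_0$ and $\omega$ is bounded.* Take $\Delta=32n^2/T$. By (21), $N_0<\Delta$ has probability at least $1/2$. Passing to the CE through $d_0$ and back through $d_{\rm ex}$, we find that $N_{\rm ex}>\bar N-\Delta$ has GCE probability at least $1/2-o(1)$. On half of this event ${\rm Re}\,\alpha_1\ge0$, and shifting $\alpha_1$ then produces $N_{\rm ex}>\bar N$. By (21), the cost (22) is bounded. Thus $N_{\rm ex}>\bar N$ has GCE probability bounded below, although it is impossible in the CE.

3. *$\tau\to0$ and $\lambda\tau^2$ is bounded.* By (21), $N_{\rm ex}<TL^2=\tau\bar N$ has probability at least $5/6$. As before, $N_0>(1-\tau)\bar N$ then has GCE probability at least $5/6-o(1)$. On a third of this event $|\arg\alpha_0|\le\pi/3$, and shifting $\alpha_0$ by $2\tau\sqrt{\bar N}$ then produces $N_0>\bar N$. The cost is at most $C(\tau^2+\lambda\tau^2)$. Again, an event that is impossible in the CE has GCE probability bounded below.

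Each case is contradictory, so Theorem 1 is proved. ∎

## VI. Conclusions

The onset of ensemble equivalence on a ring is governed by the single coupling scale (7). In the quasicondensate, number fluctuations affect $P(N_0)$ at second order. They affect $P(N_{\rm ex})$ at first order because that distribution has a jump. Above the threshold the cliff persists, with height $h(\tau)T/n^2$ and width $(\sigma^{-2}+g/TL)^{-1/2}$.

For the two temperatures of Ref. [1], $\tau\approx2.2$ and $8.7$, and (7) gives $g_*L\approx0.02$ and $1.3$. This agrees with the much stronger coupling those authors needed at the higher temperature. The comparison is only one of scale, since their simulations retained few modes.

Reference [1] also asked whether equivalence generally requires interactions strong enough to reduce the canonical fluctuations. In the condensed limit $\tau\to0$ it does. Whenever equivalence holds there, the common limiting law is (20), whereas the ideal canonical gas gives the sum of two independent copies of (20). The variance of the limiting law is halved, as in Bogoliubov theory [16].

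These results concern the uniform classical field. We have not treated traps or quantum fluctuations. For $\tau\to0$ we have obtained the threshold but not the rates.

## Appendix A: The transfer operator at complex chemical potential

For real $m$, the dilation $u=\sqrt m\,v$ turns $H_m-ip\cdot u$ into $K(m)-i\sqrt m\,p\cdot v$, where

$$K(m)=-\frac{\nabla^2}{2m}+\frac{m^2\omega^2}8W,\qquad W=(|v|^2-1)^2.$$

This is a holomorphic family of sectorial forms [17], so it also represents $Z(m,p)$ for complex $m$ near one. Write $H=K(1)$, $r=|v|$ and $H[\varphi]=\langle\varphi,H\varphi\rangle$.

### 1. Radial levels

Let $E_\ell$ and $R_\ell>0$ be the lowest eigenvalue and normalized radial eigenfunction of $H$ at angular momentum $\ell$. All levels increase with $|\ell|$. The harmonic approximation at $r=1$ [18] gives $(\frac12+o(1))\omega$ and $(\frac32+o(1))\omega$ for the lowest two levels at $\ell=0$. We claim that

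$$E_\ell-E_0=\tfrac12\ell^2[1+O(\omega^{-1/2})]\qquad(\ell^2\le\omega).\tag{A1}$$

For the upper bound, use the trial function $\min(1,2r)R_0$. In the state $R_0$ one has $\langle W\rangle\le C/\omega$. The cutoff therefore costs $O(1/\omega)$, and the centrifugal term is controlled by $|\min(r^{-2},4)-1|\le4\sqrt W$. For the lower bound, use $r^{-2}\ge1-\sqrt W$ and $\langle W\rangle\le8E_\ell/\omega^2$ in the state $R_\ell$.

Call a sector *low* if $\ell^2\le\omega/5$. In a low sector, the first level is at most $(0.6+o(1))\omega$ and the second is at least $(1.5-o(1))\omega$. All other sectors start above $(0.6-o(1))\omega$.

We have $K(m)=H^{1/2}(1+X)H^{1/2}$ with $\|X\|\le3|m-1|$. Thus

$$(K-\zeta)^{-1}=H^{-1/2}(1-\zeta H^{-1}+X)^{-1}H^{-1/2}.$$

In a low sector, $\|(1-\zeta H^{-1})^{-1}\|\le4$ on the circle $|\zeta|=\omega$. Integration around this circle gives an analytic rank-one projection $P_\ell(m)$, with eigenvalue $E_\ell(m)=O(\omega)$, satisfying

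$$\|P_\ell(m)-P_\ell(1)\|\le C\delta,\qquad\|H^{1/2}P_\ell(m)\|\le C\sqrt\omega.$$

For real $m$, $mK(m)$ is $H$ with $\omega$ replaced by $\omega m^{3/2}$. So (A1) bounds $E_\ell(m)-E_0(m)-\ell^2/2m$ by $C\ell^2\omega^{-1/2}$. For complex $m$ this difference is $O(\omega)$. Shrink $\delta$ so that $\vartheta\le1/6$ in the two-constants theorem. The difference is then $O(\ell^2\omega^{-1/4})$, and we obtain

$${\rm Re}[E_\ell(m)-E_0(m)]\ge\ell^2/4,\qquad{\rm Re}\,E_0(m)\le0.51\,\omega.\tag{A2}$$

### 2. A trace bound

Let $P=\sum_{\rm low}P_\ell(m)$ and $Q=1-P$. Introduce the uniformly equivalent inner product and the form

$$(\varphi,\varphi')=\langle P\varphi,P\varphi'\rangle+\langle Q\varphi,Q\varphi'\rangle,\qquad\Lambda[\varphi]=\sum_{\rm low}\ell^2\|P_\ell\varphi\|^2+H[Q\varphi].$$

On the range of $Q$ we have $\|P(1)\varphi\|\le C\delta\|\varphi\|$, and therefore $H[\varphi]\ge0.58\,\omega\|\varphi\|^2$. With (A2), the operator $D=K(m)-E_0(m)$ obeys

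$${\rm Re}\,(\varphi,D\varphi)\ge\Lambda[\varphi]/10.\tag{A3}$$

By the min–max principle, the levels of $\Lambda$ on the range of $Q$ are at least $0.58\,\omega$. They are also at least the corresponding levels of $H$ at $\omega=1$. The Golden–Thompson inequality for the latter operator gives

$${\rm Tr}\,e^{-t\Lambda}\le\sum_\ell e^{-t\ell^2}+Ct^{-3/2}e^{-c\omega t}.\tag{A4}$$

Split $\varphi=\varphi_0+\varphi_\perp$ with $\varphi_0=P_0\varphi$. From $|v|^2\le2+W$ we get

$$\|vP\varphi\|\le C\|P\varphi\|,\qquad\|vQ\varphi\|^2\le CH[Q\varphi]/\omega.$$

Hence $\|\varphi_\perp\|^2+\|v\varphi_\perp\|^2\le C\Lambda[\varphi]$. Each component $v_j$ changes $\ell$ by one, so $(\varphi_0,v_j\varphi_0)=0$. Therefore

$$|(\varphi,v_j\varphi)|\le C\|\varphi\|\Lambda[\varphi]^{1/2}.\tag{A5}$$

By Young's inequality, the real part of $D-i\sqrt m\,p\cdot v$ is at least $\Lambda/20-C|p|^2$ for every complex $p$.

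We now use a standard trace inequality [19]. If $\mathcal A$ generates an analytic semigroup and ${\rm Re}\,\mathcal A\ge\Lambda'$ as forms, with $\Lambda'$ self-adjoint and of discrete spectrum, then

$$\|e^{-\tau\mathcal A}\|_{\rm tr}\le{\rm Tr}\,e^{-\tau\Lambda'}.$$

Indeed, on the $j$th exterior power the generator has real part at least the sum of the $j$ lowest levels of $\Lambda'$. This bounds the products of the largest singular values, and hence their sums. We conclude that, for every $\tau>0$,

$$|e^{\tau E_0(m)}Z(m,p)|\le e^{C\tau|p|^2}\,{\rm Tr}\,e^{-\tau\Lambda/20}.\tag{A6}$$

For $\tau\ge\tau_0$ the last trace is bounded. Moreover $e^{\tau E_0(m)}Z(m,0)\ge1$ at $m=1$. By Cauchy's estimate, its real part exceeds $1/2$ on a smaller disc. This proves Lemma 1(i).

### 3. Comparison with the phase-only gas

Let $m$ be real, so that the $P_\ell$ are orthogonal projections. Put $\Pi=\sum_{|\ell|\le\omega^{1/4}}P_\ell$, and identify its range with the corresponding Fourier modes on the circle.

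Let $\tilde D$ equal $\ell^2/2m$ on this range and $D$ on its complement. Let $\tilde v$ be the truncation of $e_\theta$ to this range, extended by zero. With $\epsilon=C\omega^{-1/4}$,

$$|(D-\tilde D)[\varphi]|\le\epsilon\Lambda[\varphi],\qquad|\langle\varphi,(v_j-\tilde v_j)\varphi\rangle|\le\epsilon\|\varphi\|\Lambda[\varphi]^{1/2}.\tag{A7}$$

The first bound is (A1). For the second, the terms involving $1-\Pi$ are controlled by

$$\|(1-\Pi)\varphi\|^2+\|v(1-\Pi)\varphi\|^2\le C\omega^{-1/2}\Lambda[\varphi].$$

On the range of $\Pi$, the difference couples only neighboring $\ell$, with coefficients proportional to $\langle R_\ell,rR_{\ell+1}\rangle-1$. These are $O(\omega^{-1/4})$. Indeed, the radial gap gives $\|R_\ell-R_0\|^2\le C\ell^2/\omega$, and $\|(r-1)R_\ell\|^2\le C/\omega$. Since there is no diagonal term, (A7) follows.

Interpolate linearly, with a complex parameter $\zeta$, from $\tilde D-i\sqrt m\,p\cdot\tilde v$ at $\zeta=0$ to $D-i\sqrt m\,p\cdot v$ at $\zeta=1$. By (A7), the real part remains at least $c\Lambda-C|p|^2$ for $|\zeta|\le c/\epsilon$. The semigroup trace at time $\tau$ is therefore analytic and bounded by $Ce^{C|k|^2}$ on that disc. By Schwarz's lemma, its values at $0$ and $1$ differ by at most $C\epsilon e^{C|k|^2}$.

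At $\zeta=0$ the trace is that of the truncated phase-only model, up to $O(e^{-c\tau\sqrt\omega})$. The same interpolation, with $\Lambda=\ell^2$, compares the truncated and full phase-only models. The normalizing traces are at least one, so Lemma 1(ii) follows.

## Appendix B: Decay of the characteristic function

Let $m,p,q$ be real, and put

$$D=H_m-E_0(m),\qquad V=p\cdot u+q|u|^2,\qquad M=|p|+|q|.$$

Wei's theorem [10] states that a maximal accretive operator $\mathcal A$ satisfies $\|e^{-t\mathcal A}\|\le e^{\pi/2-t\Psi}$, where

$$\Psi=\inf\{\|(\mathcal A-iy)\varphi\|:\ y\in\mathbb R,\ \varphi\in{\rm Dom}\,\mathcal A,\ \|\varphi\|=1\}.$$

Take $\mathcal A=D-iV$. Apply this theorem to half of the evolution, and the trace inequality of Appendix A to the other half:

$$|{\rm Tr}\,e^{-\tau\mathcal A}|\le Ce^{-\tau\Psi/2}\,{\rm Tr}\,e^{-\tau D/2}.\tag{B1}$$

To bound $\Psi$, fix $\varphi$ and $y$, and put $\gamma=\|(\mathcal A-iy)\varphi\|$ and $\Gamma=1+\gamma$. In this appendix, probabilities and averages refer to the density $|\varphi|^2$.

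Pairing with $\varphi$ and taking the real part gives $D[\varphi]\le\gamma$. If $\Omega$ is the radial ground state, it follows that

$$\|\nabla\varphi\|^2\le C(\omega+\gamma),\qquad\langle(r^2-m)^2\rangle\le\frac{C(\omega+\gamma)}{\omega^2},\qquad\|\Omega\nabla(\varphi/\Omega)\|^2\le2\gamma.$$

In particular, $\|r^{-1}\partial_\theta\varphi\|^2\le2\gamma$.

Next pair with $\varphi$ times the function $(V+y)/\eta$ clipped to $[-1,1]$. The imaginary part gives

$$\eta\Pr(|V+y|\ge\eta)\le\gamma+\sqrt\gamma\,\|\varphi\nabla V\|/\eta.\tag{B2}$$

Since $\|\varphi\nabla V\|\le CM\Gamma$, we have

$$\eta\le M\ \text{ and }\ \Pr(|V+y|<\eta)\le\tfrac12\quad\Longrightarrow\quad\eta^2\le CM\Gamma\sqrt\gamma.\tag{B3}$$

At least $3/4$ of the probability lies in an annulus $c/\Gamma\le r\le C\Gamma$. If $\gamma\le c\omega^2$, Chebyshev's inequality gives this for $1/2\le r\le2$. Otherwise $\|\nabla\varphi\|^2\le C\Gamma$, and we use $\Pr(|u_1|<r_0)\le2r_0\|\nabla\varphi\|$ together with $\langle r^4\rangle\le C\Gamma$. We now estimate the set $|V+y|<\eta$ within the annulus in two ways.

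*Along circles.* On each circle the set has angular measure at most $C(\eta\Gamma/|p|)^{1/2}$. The one-dimensional Sobolev inequality bounds $\int\sup_\theta|\varphi|^2\,r\,dr$ over the annulus by $C\Gamma^{3/2}$. Thus $\eta=c|p|/\Gamma^4$ is allowed in (B3), and

$$|p|^2\le CM\Gamma^9\sqrt\gamma.$$

*Along rays.* Suppose $|q|\ge C\Gamma|p|$ with $C$ large. Then $V$ is monotone on each ray within the annulus, and $|\partial_rV|\ge c|q|/\Gamma$. The set has radial length at most $C\eta\Gamma/|q|$. Integrating $\partial_r(r|\varphi|^2)$ bounds $\int\sup_r r|\varphi|^2\,d\theta$ over the annulus by $C\Gamma\sqrt\omega$. Thus $\eta=c|q|/(\Gamma^2\sqrt\omega)$ is allowed, and $M\le C\omega\Gamma^5\sqrt\gamma$.

If instead $|q|<C\Gamma|p|$, the estimate along circles gives $M\le C\Gamma^{11}\sqrt\gamma$. In all cases, therefore, $M/\omega\le C\Gamma^{11}\sqrt\gamma$. For $q=0$ we also have $|p|\le C\Gamma^9\sqrt\gamma$. Consequently

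$$\Psi\ge c\min(t^2,t^{1/12}),\tag{B4}$$

with $t=M/\omega$ in general, and with $t=|p|$ when $q=0$.

The characteristic function in Lemma 1(iii) corresponds to $p=k/\sqrt\tau$ and $q=b\omega/2\sqrt\tau$. For $\tau\ge\tau_0$,

$$\tau\min(t^2,t^{1/12})\ge c(\sqrt\tau\,t)^{1/12}-C.$$

Since ${\rm Tr}\,e^{-\tau D/2}\le C$ and ${\rm Tr}\,e^{-\tau D}\ge1$, Eq. (B1) proves Lemma 1(iii).

Section V A needs one further case. If $p=0$ and $\gamma\le\omega$, the annulus is $1/2\le r\le2$, and $\|\varphi\nabla V\|\le C|q|$. The estimate along rays then allows $\eta=c|q|/\sqrt\omega$, and (B2) gives $|q|\le C\omega^{3/2}$. Hence

$$\Psi\ge\omega\qquad\text{for }p=0,\ |q|>C\omega^{3/2}.\tag{B5}$$

In the regime of Sec. V A, both ${\rm Tr}\,e^{-\tau D/2}$ and ${\rm Tr}\,e^{-\tau D}$ are of order $\tau^{-1/2}$, by (A1), (A3) and (A4). Their ratio is therefore bounded there as well.

## Appendix C: Some exact properties of the phase-only gas

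For small $p$, second-order perturbation theory gives $m^2|p|^2+O(|p|^4)$ for the lowest eigenvalue of $\ell^2/2m-i\sqrt m\,p\cdot e_\theta$. The rest of the trace in (6) is $O(e^{-c\tau})$. Hence $F_\tau\to e^{-m^2|k|^2}$ as $\tau\to\infty$.

By (9), this convergence and continuity in $\tau$ hold in $\mathcal S$, including $m$-derivatives. Thus $h$ and $B$ are continuous on $[\tau_0,\infty]$, with the positive limits found in Sec. IV C. It remains to prove positivity at finite $\tau$.

*The cliff height.* In the winding sector $\nu=1$, write the phase as

$$\theta_0+2\pi t/\tau+y_1\cos(2\pi t/\tau)+y_2\sin(2\pi t/\tau)+\tilde\theta(t),$$

where $y_1,y_2$ are Gaussian and independent of the higher harmonics $\tilde\theta$. For $\tilde\theta=0$, the map $(y_1,y_2)\mapsto A$ vanishes at the origin. Its linearization there is $ie^{i\theta_0}\sqrt\tau\,(y_1+iy_2)/2$, which is invertible.

With positive probability $\sup|\tilde\theta|$ is small. The inverse function theorem then shows that the map covers a fixed disc about $A=0$, with bounded Jacobian. The density of $A$ is therefore bounded below near zero, and $h(\tau)>0$.

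*The coefficient $B$.* For $\zeta>0$ let

$$\Xi(m)={\rm Tr}\exp(-\tau\ell^2/2m+\zeta\sqrt m\cos\theta),$$

and let $\Theta(m)$ be its value at $\zeta=0$. Then $\Xi/\Theta$ is $F_\tau$ at an imaginary $k$. At $m=1$, with averages taken in the corresponding Gibbs state,

$$U\equiv(\ln\Xi)'=\tfrac\tau2\langle\ell^2\rangle+\tfrac\zeta2\langle\cos\theta\rangle.$$

The mean $\langle\cos\theta\rangle$ is positive and increases with $\zeta$, so $U\to\infty$ as $\zeta\to\infty$. Convexity of $\ln{\rm Tr}\exp$ gives

$$(\ln\Xi)''\ge-\tau\langle\ell^2\rangle-\tfrac\zeta4\langle\cos\theta\rangle\ge-2U.$$

Therefore

$$\frac{(\Xi/\Theta)''}{\Xi/\Theta}\ge[U-(\ln\Theta)']^2-2U-(\ln\Theta)''>0$$

for large $\zeta$. Since $\Xi/\Theta$ is an integral of the compactly supported density $f_\tau$ against an $m$-independent function, $\partial_x^2f_\tau(0,\cdot)$ cannot vanish identically. Thus $B(\tau)>0$.
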